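\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Capturing Polytopal Symmetries by Cutting into Simplices}
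\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B15, 52B11, 52A40, 05C50}
\keywords{convex polytopes, linear symmetries, orthogonal symmetries, edge-graph, Izmestiev matrix, dissections}

\begin{abstract}
Winter proved that the edge-graph of a convex polytope can be colored so that its automorphisms are precisely the linear, or precisely the orthogonal, symmetries of the polytope. His proof depends, through a theorem of Izmestiev, on Minkowski's second inequality for mixed volumes and on Bol's description of its equality cases. We give a short self-contained proof for the same colorings. It replaces the theory of mixed volumes by one induction, in which the polar dual is cut into simplices.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex polytope. We write $\Aut_{\GL}(P)$ for the group of invertible linear maps that send $P$ onto itself, and $\Aut_{\OO}(P)$ for the subgroup of orthogonal ones. Each such map acts on the edge-graph $G_P$, but the graph usually has further automorphisms with no geometric meaning. The edge-graph of every hexagon, for instance, has twelve.

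One can try to exclude the unwanted automorphisms by a coloring. Bremner et al.\ \cite{bremner} achieve this by coloring all pairs of vertices. Winter \cite{winter} showed that it is enough to color the vertices and the actual edges. His colors are the entries of the \emph{Izmestiev matrix}, the Hessian of the volume of the polar dual of $P$.

The difficulty of Winter's theorem lies in one fact, which he quotes from Izmestiev \cite{izmestiev}: the kernel of this matrix consists only of linear functions of the vertices. Izmestiev, generalizing a three-dimensional construction of Lov\'asz \cite{lovasz}, derives it from Minkowski's second inequality and from Bol's characterization of equality \cite{bol}, which settled a conjecture of Minkowski. The later and far more general treatments of such equality cases \cite{svh,xiongzou} also work within the theory of mixed volumes, and the recent application \cite{stoker} of the matrix still takes these two results as given.

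The proof in this article needs neither result, nor the Brunn--Minkowski inequality. Its idea is as follows. Let the facets of a polytope move at constant speeds, so that the volume is stationary. A simplex can do this only by translating. Any other polytope can be cut in two, and the cut can be given a speed that makes the volumes of both pieces stationary. By induction, either some piece loses volume to second order, or both pieces translate. If they translate differently, then they slide along the cut, a wedge of one piece sticks out of the polytope, and again volume is lost to second order (see Figure~\ref{fig:slide}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \draw[thick] (-1,-1) rectangle (1,1);
  \draw[dashed] (-1,-1) -- (1,1);
  \node at (0.42,-0.42) {$K'$};
  \node at (-0.42,0.42) {$K''$};
  \draw[->] (1,0) -- (1.4,0);
  \draw[->] (-1,0) -- (-1.4,0);
  \draw[->] (0,1.4) -- (0,1.03);
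  \draw[->] (0,-1.4) -- (0,-1.03);
  \begin{scope}[xshift=4.6cm]
    \fill[gray!50] (0.75,0.75) -- (1.25,0.75) -- (1.25,1.25) -- cycle;
    \fill[gray!50] (-0.75,-0.75) -- (-1.25,-0.75) -- (-1.25,-1.25) -- cycle;
    \draw[thick] (-1.25,-0.75) rectangle (1.25,0.75);
    \draw[dashed] (-1.25,-1.25) -- (1.25,1.25);
    \draw (1.25,0.75) -- (1.25,1.25);
    \draw (-1.25,-0.75) -- (-1.25,-1.25);
    \node at (0.65,-0.25) {$K'_t$};
    \node at (-0.65,0.25) {$K''_t$};
  \end{scope}
\end{tikzpicture}
\caption{The square $[-1,1]^2$ becomes a rectangle of area $4-4t^2$. Its two halves slide along the diagonal, and the lost area is that of the shaded tips.}
\label{fig:slide}
\end{figure}

Several ingredients are borrowed. That repeated cuts lead to simplices is a theorem of Tverberg \cite{tverberg}. Placing a cut so as to balance volumes and then applying induction is the idea of the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality \cite{hadwigerohmann}. The colorings, and the passage from the kernel to the symmetries, are Winter's. What we believe to be new is the use of cuts, together with the wedge estimate, to determine the kernel. All steps are proved below, using only basic facts on polytopes and calculus.

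\subsection{Notation and setting}

From now on $P\subset\RR^d$ is a convex polytope with the origin in its interior, and $d\ge2$ (for $d=1$ see Section~\ref{sec:dim1}). Its vertices are $v_1,\dots,v_n$. The edge-graph $G_P=(V,E)$ has $V=\{1,\dots,n\}$, with $ij\in E$ when $\conv\{v_i,v_j\}$ is an edge of $P$. We write $\vol_k$ for $k$-dimensional volume, where $\vol_0$ counts points, and we put $\vol:=\vol_d$ and $\one:=(1,\dots,1)\in\RR^n$.

A \emph{coloring} $\cc$ is a map defined on the vertices and edges of $G_P$. The automorphisms of $G_P$ that preserve all colors form the group $\Aut(G_P^\cc)$. Every $T\in\Aut_{\GL}(P)$ determines an automorphism $\sigma_T$ of $G_P$ by $Tv_i=v_{\sigma_T(i)}$. The homomorphism $T\mapsto\sigma_T$ is injective because the vertices span $\RR^d$.

\begin{definition}[{\cite[Definition 1.1]{winter}}]
A coloring $\cc$ \emph{captures the linear symmetries} of $P$ if $T\mapsto\sigma_T$ maps $\Aut_{\GL}(P)$ onto $\Aut(G_P^\cc)$, and so is an isomorphism between these groups. It \emph{captures the orthogonal symmetries} if the same holds for $\Aut_{\OO}(P)$.
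\end{definition}

We prove the two main results of \cite{winter}:
\begin{itemize}
\item the Izmestiev coloring captures linear symmetries (Theorem~\ref{thm:linear});
\item its product with the metric coloring captures orthogonal symmetries (Theorem~\ref{thm:orthogonal}).
\end{itemize}
The corresponding statements on orbit colorings follow (Corollary~\ref{cor:orbit}).

\subsection{Overview}

Section~\ref{sec:cutting} contains Tverberg's theorem. In Section~\ref{sec:criterion} we carry out the induction sketched above, which is the core of the article. In Section~\ref{sec:izmestiev} we apply it to the polar dual and obtain first the kernel of the Izmestiev matrix and then the linear symmetries. Orthogonal symmetries are treated in Section~\ref{sec:orthogonal}.

\section{Cutting a polytope into simplices}
\label{sec:cutting}

A \emph{cut} of a full-dimensional polytope $K$ is a hyperplane that meets its interior. It splits $K$ into two full-dimensional polytopes, the \emph{pieces}. We say that $K$ \emph{can be cut into simplices} if finitely many steps, each of which splits one of the current pieces by a cut, leave only simplices.

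\begin{lemma}[Tverberg \cite{tverberg}]
\label{lem:tverberg}
Every polytope can be cut into simplices.
\end{lemma}

\begin{proof}
We use induction on the dimension, starting from segments, which are simplices. Given $K$, fix a vertex $p$, and use a second induction on the number $k\ge1$ of facets that miss $p$.

If $k=1$, then $K$ is a pyramid with apex $p$. Cut its base into simplices and extend each cut through $p$.

If $k\ge2$, take $p$ as the origin, and let $\ip{x}{u_1}\le1$ and $\ip{x}{u_2}\le1$ define two facets that miss $p$. The hyperplane $\ip{x}{u_1}=\ip{x}{u_2}$ strictly separates their relative interiors, so it is a cut. It contains $p$, which is therefore a vertex of both pieces. On either side of the cut, one of the two inequalities implies the other. Hence each piece has at most $k-1$ facets that miss $p$.
\end{proof}

\section{A volume condition for translations}
\label{sec:criterion}

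Let $K\subset\RR^d$ be a full-dimensional polytope. Each facet $F$ is defined by an inequality $\ip{x}{u_F}\le h_F$, where $u_F$ is the outer unit normal. A \emph{motion} of $K$ assigns a \emph{speed} $s_F\in\RR$ to each facet. At time $t$ it produces
$$K_t:=\{x\in\RR^d\mid \ip{x}{u_F}\le h_F+ts_F\text{ for all facets $F$}\}.$$
The \emph{flux} of the motion is $\sum_F\vol_{d-1}(F)\,s_F$.

We call the motion a \emph{translation} with \emph{velocity} $a\in\RR^d$ if $s_F=\ip{a}{u_F}$ for all $F$. In this case $K_t=K+ta$, and the flux is zero because $\sum_F\vol_{d-1}(F)\,u_F=0$ by the divergence theorem. Every other motion of flux zero loses volume:

\begin{theorem}
\label{thm:criterion}
If a motion of $K$ has flux zero, then either it is a translation, or there is an $\eps>0$ with
$$\vol(K_t)\le\vol(K)-\eps t^2\quad\text{for all sufficiently small $t>0$}.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tverberg} we can use induction on the number of cuts needed to cut $K$ into simplices.

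A simplex has $d+1$ facets, so its motions of flux zero form a vector space of dimension $d$. This space contains the $d$-dimensional space of translations, and hence equals it.

Otherwise, some cut splits $K$ into pieces $K'$ and $K''$ for which the theorem holds. Let $D:=K'\cap K''$ be their common facet. Every other facet of a piece lies in a facet of $K$ and inherits its speed. We give $D$ the speed $\lambda$ as a facet of $K'$ and the speed $-\lambda$ as a facet of $K''$. The two outer normals are opposite, so both speeds describe the same moving hyperplane. The fluxes of the pieces add up to the flux of $K$, which is zero. Choose $\lambda$ so that $K'$ has flux zero. Then so does $K''$.

A point of $K_t$ satisfies all inherited inequalities and lies on at least one side of the moving hyperplane. Therefore
\begin{equation}
\label{eq:cover}
K_t\subseteq K'_t\cup K''_t.
\end{equation}
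By induction, neither piece gains volume for small $t>0$. If one of them loses $\eps t^2$, then by \eqref{eq:cover} so does $K$. We may thus assume that both pieces move by translations, with velocities $a'$ and $a''$. If $a'=a''$, then the motion of $K$ is a translation, since each facet of $K$ contains a facet of a piece.

It remains to consider $b:=a''-a'\ne0$. Both translations move the cut in the same way, so $b$ is parallel to $D$. As $D$ is bounded, it has a facet $R$ through which $b$ points out of $D$. This $R$ is a $(d-2)$-face of $K'$, and so is the intersection of $D$ with a second facet of $K'$. Let $F$ be the facet of $K$ that contains this second facet. The inequality of $F$ then defines $R$ as a facet of $D$, and we have
$$s_F=\ip{a'}{u_F},\qquad \beta:=\ip{b}{u_F}>0.$$
In words, $K''$ touches $F$ along $R$ and moves outwards faster than $F$ does.

To measure the part that sticks out, choose a $d$-simplex $S\subseteq K''$ with vertices $r_0,\dots,r_{d-2}\in R$ and two further vertices $p,q$. For $0<\tau\le1$, the wedge
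$$S_\tau:=\conv\{r_0,\dots,r_{d-2},\;r_0+\tau(p-r_0),\;r_0+\tau(q-r_0)\}\subseteq K''$$
has volume $\tau^2\vol(S)$. Its points satisfy $\ip{x}{u_F}\ge h_F-\tau\delta$, where $\delta$ is the diameter of $K$. For small $t>0$ put $\tau:=\beta t/(2\delta)$. Then all $x\in S_\tau$ satisfy
$$\ip{x+ta''}{u_F}\ge h_F-\tfrac12\beta t+t(s_F+\beta)>h_F+ts_F.$$
So $S_\tau+ta''$ lies in $K''_t$ but is disjoint from $K_t$, and \eqref{eq:cover} yields
\[
\vol(K_t)\le\vol(K')+\vol(K'')-\vol(S_\tau)=\vol(K)-\frac{\beta^2\vol(S)}{4\delta^2}\,t^2.\qedhere
\]
\end{proof}

\section{The Izmestiev coloring}
\label{sec:izmestiev}

For $c\in\RR^n$ consider
$$P^\circ(c):=\{x\in\RR^d\mid\ip{x}{v_i}\le c_i\text{ for all $i\in V$}\},\qquad \omega(c):=\vol(P^\circ(c)).$$
The polytope $P^\circ:=P^\circ(\one)$ is the polar dual of $P$. It has one facet $F_i$ for each vertex $v_i$, with outer normal $v_i$. For $i\ne j$, the face $F_i\cap F_j$ has dimension $d-2$ if $ij\in E$, and has smaller dimension or is empty otherwise.

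\begin{definition}[\cite{izmestiev,winter}]
The \emph{Izmestiev matrix} $M\in\RR^{n\times n}$ is the Hessian of $\omega$ at $\one$. The \emph{Izmestiev coloring} $\II$ gives the vertex $i$ the color $M_{ii}$ and the edge $ij$ the color $M_{ij}$.
\end{definition}

Izmestiev works with $-M$, which makes no difference for the coloring. We first check that the Hessian exists and vanishes on non-edges. This is a standard computation (compare \cite[Section 2.3]{izmestiev}), in which the following formula is used twice.

\begin{lemma}
\label{lem:derivative}
Let $u_1,\dots,u_m\in\RR^k$, $k\ge1$, be non-zero vectors for which all sets $K(c):=\{x\mid\ip{x}{u_i}\le c_i\text{ for all $i$}\}$ are bounded. On the open set of those $c$ for which the hyperplanes $H_i(c):=\{x\mid\ip{x}{u_i}=c_i\}$ are pairwise distinct, $\vol_k(K(c))$ is continuously differentiable, with
\begin{equation}
\label{eq:derivative}
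\frac{\partial\vol_k(K(c))}{\partial c_i}=\frac{\vol_{k-1}(K(c)\cap H_i(c))}{\|u_i\|}.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\vol_k(K(c))$ is obtained by integrating the right side in the variable $c_i$. So it suffices to show that the right side is continuous. Orthogonal projection maps $K(c)\cap H_i(c)$ isometrically onto the set of all $y\in u_i^\perp$ with
\begin{equation}
\label{eq:facet}
\ip{y}{u_j}\le c_j-c_i\frac{\ip{u_i}{u_j}}{\|u_i\|^2}\quad\text{for all $j\ne i$}.
\end{equation}
Since $H_j(c)\ne H_i(c)$, each of these holds with equality only on a null set of $u_i^\perp$. Continuity follows by dominated convergence.
\end{proof}

\begin{lemma}
\label{lem:hessian}
The function $\omega$ is twice continuously differentiable near $\one$. For $i\ne j$ we have $M_{ij}>0$ if $ij\in E$, and $M_{ij}=0$ otherwise.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:derivative} to $v_1,\dots,v_n$. Up to a positive factor, $\partial\omega/\partial c_i$ is the volume of the polytope \eqref{eq:facet} in $v_i^\perp$, whose right-hand sides are linear in $c$. We want to apply the lemma again to this polytope.

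If some $v_j$, $j\ne i$, is parallel to $v_i$, then it is a negative multiple of $v_i$. Its inequality in \eqref{eq:facet} is vacuous near $\one$, and we drop it. The other inequalities have non-zero normals in $v_i^\perp$. Their hyperplanes are distinct at $c=\one$: if $H_j(\one)$ and $H_\ell(\one)$ met $H_i(\one)$ in the same $(d-2)$-flat, then the three vertices $v_i,v_j,v_\ell$ would be collinear.

So $\partial\omega/\partial c_i$ is continuously differentiable near $\one$, and by \eqref{eq:derivative} the entry $M_{ij}$ is a positive multiple of $\vol_{d-2}(F_i\cap F_j)$ for $j\ne i$ (for a dropped index both are zero). This volume is positive exactly if $ij\in E$.
\end{proof}

Izmestiev's description of the kernel \cite[Theorem 2.4]{izmestiev} now follows from Section~\ref{sec:criterion}.

\begin{theorem}
\label{thm:kernel}
A vector $f\in\RR^n$ satisfies $Mf=0$ if and only if there is an $a\in\RR^d$ with $f_i=\ip{a}{v_i}$ for all $i\in V$.
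\end{theorem}

\begin{proof}
If $f_i=\ip{a}{v_i}$, then $P^\circ(c+tf)=P^\circ(c)+ta$. Hence $\ip{\nabla\omega(c)}{f}=0$ for all $c$ near $\one$, and differentiating gives $Mf=0$.

Conversely, let $Mf=0$. Since $\nabla\omega$ is homogeneous of degree $d-1$, Euler's identity gives $M\one=(d-1)\nabla\omega(\one)$. As $M$ is symmetric and $d\ge2$, we get $\ip{\nabla\omega(\one)}{f}=0$. So by Taylor's theorem
$$\omega(\one+tf)=\omega(\one)+o(t^2).$$
Now $P^\circ(\one+tf)$ arises from the motion of $P^\circ$ in which $F_i$ has speed $f_i/\|v_i\|$. By \eqref{eq:derivative} its flux is $\ip{\nabla\omega(\one)}{f}=0$. It does not lose volume to second order, so by Theorem~\ref{thm:criterion} it is a translation. Its velocity $a$ satisfies $f_i=\ip{a}{v_i}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.7]{winter}}]
\label{thm:linear}
The coloring $\II$ captures the linear symmetries of $P$.
\end{theorem}

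\begin{proof}
For $c\in\RR^n$ and a permutation $\sigma$ of $V$ write $c^\sigma:=(c_{\sigma(1)},\dots,c_{\sigma(n)})$. By Lemma~\ref{lem:hessian}, we have $\sigma\in\Aut(G_P^\II)$ if and only if
\begin{equation}
\label{eq:invariant}
M_{\sigma(i)\sigma(j)}=M_{ij}\quad\text{for all $i,j\in V$}.
\end{equation}

Let $\sigma=\sigma_T$ with $T\in\Aut_{\GL}(P)$. From $\ip{T^\top x}{v_i}=\ip{x}{v_{\sigma(i)}}$ we see that $T^\top$ maps $P^\circ(c)$ onto $P^\circ(c^\sigma)$. Since $TP=P$ forces $|\det T|=1$, it follows that $\omega(c^\sigma)=\omega(c)$. Differentiating twice at $\one$ gives \eqref{eq:invariant}.

Conversely, let $\sigma$ satisfy \eqref{eq:invariant}. Then $M(f^\sigma)=(Mf)^\sigma$, so $f\mapsto f^\sigma$ preserves $\ker M$. Apply this to the vector of $k$-th coordinates of $v_1,\dots,v_n$. By Theorem~\ref{thm:kernel}, there is an $a_k\in\RR^d$ such that the $k$-th coordinate of $v_{\sigma(i)}$ is $\ip{a_k}{v_i}$ for all $i$. The matrix $T$ with rows $a_1,\dots,a_d$ then satisfies $Tv_i=v_{\sigma(i)}$. Thus $TP=P$, which also shows that $T$ is invertible, and $\sigma=\sigma_T$.
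\end{proof}

\section{Capturing orthogonal symmetries}
\label{sec:orthogonal}

The \emph{metric coloring} $\mm$ gives the vertex $i$ the color $\ip{v_i}{v_i}$ and the edge $ij$ the color $\ip{v_i}{v_j}$. The product $\II\times\mm$ colors each vertex and edge by the pair of its two colors. An automorphism preserves $\II\times\mm$ exactly if it preserves both $\II$ and $\mm$.

\begin{theorem}[{\cite[Theorem 5.2]{winter}}]
\label{thm:orthogonal}
The coloring $\II\times\mm$ captures the orthogonal symmetries of $P$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:linear}, it suffices to show for $T\in\Aut_{\GL}(P)$ that $\sigma_T$ preserves $\mm$ if and only if $T$ is orthogonal. Put $B:=T^\top T-\Id$. Then $\sigma_T$ preserves $\mm$ exactly if
$$\ip{Bv_i}{v_j}=0\quad\text{whenever $i=j$ or $ij\in E$}.$$
This holds if $B=0$. Conversely, it says that $Bv_i$ is orthogonal to $v_i$ and to all neighbors of $v_i$. These vectors span $\RR^d$, because the edge directions at a vertex do. So $Bv_i=0$ for all $i$, and hence $B=0$.
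\end{proof}

\begin{remark}
The last step is the argument by which Izmestiev verifies the strong Arnold property \cite[proof of Theorem 2.4]{izmestiev}; it also appears in \cite{stoker}. The proof in the arXiv version of \cite{winter} instead treats any two neighbors of a vertex as adjacent, which fails for the cube. The argument above avoids this.
\end{remark}

The \emph{linear orbit coloring} colors each vertex and edge by its $\Aut_{\GL}(P)$-orbit. The \emph{orthogonal orbit coloring} uses $\Aut_{\OO}(P)$-orbits instead.

\begin{corollary}[{\cite[Corollaries 4.8 and 5.3]{winter}}]
\label{cor:orbit}
The linear orbit coloring captures the linear symmetries of $P$, and the orthogonal orbit coloring captures the orthogonal symmetries.
\end{corollary}

\begin{proof}
Each group preserves its own orbit coloring. Conversely, an automorphism that preserves the orbit coloring preserves every coloring that is constant on orbits. This includes $\II$ in the linear case and $\II\times\mm$ in the orthogonal case. Now apply Theorem~\ref{thm:linear} or Theorem~\ref{thm:orthogonal}.
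\end{proof}

\section{Outlook and further notes}

We close with a by-product of the proof and with two comments on its scope.

\subsection{The signature of the Izmestiev matrix}

Only the kernel of $M$ was needed above, but Theorem~\ref{thm:criterion} also gives the signature. By Euler's identity, $\ip{M\one}{\one}=d(d-1)\vol(P^\circ)>0$. The vectors $f$ with $\ip{M\one}{f}=0$ correspond to the motions of flux zero, and for them Theorem~\ref{thm:criterion} and Taylor's theorem give $\ip{Mf}{f}\le0$. Hence $M$ has exactly one positive eigenvalue, counted with multiplicity. Thus all properties of the matrix that are quoted in \cite[Theorem 4.1]{winter} (with the signs of $-M$), and the properties (M0)--(M3) assumed in \cite{stoker}, can be proved without mixed volumes.

\subsection{Dimension one}
\label{sec:dim1}

The assumption $d\ge2$, which is tacit in \cite{winter}, is necessary in Theorem~\ref{thm:linear}. For a segment, $\omega$ is linear near $\one$ and $M=0$, so $\II$ does not detect that $[-1,2]$ is asymmetric. Theorem~\ref{thm:orthogonal} and Corollary~\ref{cor:orbit} remain true for $d=1$: exchanging the two vertices is a linear symmetry, and then an orthogonal one, exactly if $\|v_1\|=\|v_2\|$.

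\subsection{The metric coloring}

Winter asks whether $\mm$ alone captures the orthogonal symmetries \cite[Question 6.6]{winter}. The present argument does not decide this, since it needs $\II$ to produce a linear map before $\mm$ can be used.

\end{document}
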